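\documentclass[11pt,a4paper]{article}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\profit}{\mathcal{R}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\cost}{\mathrm{Cost}}

\title{A Short Analysis of Online Market Intermediation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intermediary posts prices to $n$ sellers and buyers who arrive one at a time
in an adversarial order. Seller values come from a log-concave distribution and
buyer values from an MHR one. Giannakopoulos, Koutsoupias and Lazos showed that
when the sequence is balanced, two fixed prices are $(1+o(1))$-competitive for
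profit. We give a short proof of this theorem for the same mechanism. It uses
only Jensen's inequality and one second-moment computation, and it improves the
error term from $O(\sqrt{\ln n/n})$ to $O(1/\sqrt n)$. The same tools give a
brief proof of the $n^{1/2+o(1)}$ competitive ratio for general sequences. That
ratio, and the explicit constants of the balanced case, depend on a tail
inequality that was originally stated for all log-concave distributions. We show
that it must be assumed separately. The ratio $1+o(1)$ does not need it.
\end{abstract}

\section{Introduction}

A dealer who buys from one person and sells to another has to pay for stock
before knowing whether anyone will want it. Giannakopoulos, Koutsoupias and
Lazos~\cite{GKL} model this as an online problem: an adversary decides whether
each arriving agent is a seller or a buyer, the agent's value is drawn from a
known distribution, and the intermediary makes a take-it-or-leave-it offer. On
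arbitrary sequences the competitive ratio for profit grows polynomially. Their
main positive result is that this loss disappears on \emph{$\alpha$-balanced}
sequences, which have $\alpha$ sellers per buyer overall and at least that many
in every prefix. There, one price for sellers and one for buyers earn
asymptotically as much as the best adaptive mechanism that knows the sequence.

The proof in~\cite{GKL} bounds the offline profit by passing through fractional
mechanisms, moving all sellers to the front, and solving a Lagrangian system.
For the online profit, it uses a coupling to identify a worst arrival order,
builds an auxiliary martingale with random signs, applies the Azuma--Hoeffding
inequality, and then bounds the optimal buyer price by a comparison argument. We
show that these steps can be skipped by working directly with the given
sequence.

\subsection{Our Results}

The theorem we reprove is \cite[Theorem~10]{GKL}; all numbering refers to the
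arXiv version of March 2017. It states that the two-price mechanism is
$(1+o(\alpha^{3/2}r\log r))$-competitive on $\alpha$-balanced sequences as
$n\to\infty$. Here $r=\max\{2,\mu_S/\mu_B\}$, and $\mu_S,\mu_B$ are the mean
seller and buyer values.

In Section~\ref{sec:balanced} we show, under the same hypotheses, that on every
balanced sequence with $m$ buyers
\[
m\Pi-\mu_B\sqrt{2m}\;\le\;\text{online profit}\;\le\;\text{offline profit}\;\le\;m\Pi,
\]
where $\Pi$ depends only on $\alpha$ and the distributions. The competitive
ratio is therefore $1+O(n^{-1/2})$ (Theorem~\ref{th:main}). The offline bound is
Jensen's inequality. For the online bound, we track the amount by which the
stock exceeds expected supply minus expected demand. In each step, the second
moment of this excess grows by at most the variance of that step, whatever the
arrival order.

The argument in~\cite{GKL} also gives an explicit relative loss of
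$O(\alpha^{3/2}r\log r\sqrt{\ln n/n})$. This relies on a tail inequality for
sellers, \cite[Lemma~1]{GKL}, which fails for some log-concave distributions.
Whenever the inequality holds, we get the smaller bound $O(r\sqrt{\alpha/n})$.
Without it, no bound in terms of $\alpha$, $r$ and $n$ alone is true
(Theorem~\ref{th:nonuniform}). So for general regular distributions the $o(\cdot)$
in the original theorem has to be read with the distributions held fixed.

Section~\ref{sec:general} is not needed for the main theorem. It treats profit on
general sequences, proving the $O(n^{1/2+\varepsilon})$ upper bound
of~\cite{GKL} under the tail inequality and their $\Omega(\sqrt n)$ lower bound.
It also shows that the upper bound fails without the tail inequality. We do not
revisit their results on welfare or limited stock.

\subsection{Prior Work}

Profit maximization by a broker goes back to Myerson and
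Satterthwaite~\cite{MS}, and online market clearing to Blum, Sandholm and
Zinkevich~\cite{BSZ}. The closest work to ours is~\cite{GKL}, from which we take
the model and both mechanisms. We know of no other proof of its theorem on
balanced sequences. Later papers study different models: random arrival
order~\cite{KL,CHWY}, trading against a prophet who sees future
prices~\cite{CCDHOS,AGWZ}, and Poisson arrivals with bounded
storage~\cite{Cohen}.

Our tools are classical. Bounding adaptive pricing by a deterministic
relaxation, and showing that fixed prices lose only a square-root term, is the
method of Gallego and van Ryzin~\cite{GvR}. Writing revenue as a function of the
probability of sale follows Bulow and Roberts~\cite{BR}, and Jensen's inequality
is applied to this function, agent by agent, in \cite[Theorem~9]{GKL}. The stock
obeys Lindley's recursion~\cite{Lindley}, and squaring that recursion is
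Kingman's device for bounding waiting times~\cite{Kingman}. What we add to it is
a centring that handles all balanced orders at once. The MHR estimates are
elementary cases of those studied by Barlow and Marshall~\cite{BM}; we prove the
ones we use.

\section{Preliminaries and Notation}

A sequence $\sigma\in\{S,B\}^n$ has $n_S$ sellers and $n_B$ buyers. Their values
$X_1,\dots,X_n$ are independent, with cdf $F_S$ for sellers and $F_B$ for
buyers. Both distributions have densities, are supported on intervals of
nonnegative reals, and have finite means $\mu_S$ and $\mu_B$.

At step $t$ a mechanism learns $\sigma(t)$ and posts a nonnegative price, which
may depend on the past. A seller accepts if $X_t$ is at most the price, and
sells one item. A buyer accepts if $X_t$ is at least the price, and buys one
item if there is one in stock. We write $K_t$ for the stock after step $t$, with
$K_0=0$. The \emph{profit} $\profit(A,\sigma)$ of a mechanism $A$ is its
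expected income minus its expected spending. The benchmark
$\profit(\opt,\sigma)$ is the supremum of the profit over all adaptive
posted-price mechanisms that know $\sigma$ in advance.

Let $P(u)=F_B^{-1}(1-u)$ be the price that a buyer accepts with probability $u$,
and $Q(v)=F_S^{-1}(v)$ the price that a seller accepts with probability $v$. At
$0$ and $1$ they are defined by their limits, which may be infinite. Both are
continuous, $P$ is strictly decreasing, and $Q$ is strictly increasing. Put
\[
\rev(u)=uP(u),\qquad \cost(v)=vQ(v),\qquad \rev(0)=\cost(0)=0.
\]
Finally, $x^+=\max\{x,0\}$.

\section{Distributional Assumptions}

As in~\cite{GKL}, we assume throughout that the distributions are
\emph{regular}: $\ln(1-F_B)$ is concave ($F_B$ is MHR) and $\ln F_S$ is concave
($F_S$ is log-concave).

\begin{lemma}\label{lem:regular}
For regular distributions:
\begin{enumerate}
\item\label{p:sqrt} $P(u)\sqrt u\le\mu_B$ for $0<u\le1$.
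\item\label{p:concave} On $[0,1]$, $\rev$ is concave and $\cost$ is convex.
\item\label{p:mean} $1-F_B(\mu_B)\ge1/e$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{p:sqrt}. Let $p=P(u)$. Concavity of $\ln(1-F_B)$ gives $1-F_B(sp)\ge u^s$
for $s\in[0,1]$. Hence, by convexity of $s\mapsto u^s$,
\[
\mu_B\ge\int_0^p(1-F_B(x))\,dx\ge p\int_0^1u^s\,ds\ge p\sqrt u .
\]

\ref{p:concave}. The map $t\mapsto P(e^{-t})$ inverts the convex increasing
function $-\ln(1-F_B)$. So it is concave and increasing, hence an infimum of
functions $a+bt$ with $b\ge0$. Thus on $(0,1)$, $\rev$ is an infimum of concave
functions $au-bu\ln u$. Likewise $t\mapsto Q(e^t)$ inverts $\ln F_S$, so $\cost$
is a supremum of convex functions $av+bv\ln v$ with $b\ge0$. The endpoints follow
by continuity, which for $\rev$ at $0$ comes from Property~\ref{p:sqrt}.

\ref{p:mean}. For $X\sim F_B$, Jensen's inequality gives
$\ln(1-F_B(\mu_B))\ge\E[\ln(1-F_B(X))]=\int_0^1\ln u\,du=-1$.
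\end{proof}

The next lemma is all we need to know about an arbitrary mechanism.

\begin{lemma}\label{lem:jensen}
If a mechanism sells $n_B\bar u$ items and buys $n_S\bar v$ items in
expectation, then its expected income is at most $n_B\rev(\bar u)$ and its
expected spending is at least $n_S\cost(\bar v)$.
\end{lemma}

\begin{proof}
Condition on the past and on the price posted at step $t$, and let $u_t$ be the
conditional probability of a trade at that step. The conditional expected income
from a buyer is at most $\rev(u_t)$, and the conditional expected payment to a
seller is at least $\cost(u_t)$. For a uniformly random buyer $t$, the mean of
$u_t$ is $\bar u$; for a uniformly random seller it is $\bar v$. Now apply
Jensen's inequality, using Property~\ref{p:concave} of Lemma~\ref{lem:regular}.
\end{proof}

Where we say so explicitly, we also assume the \emph{tail inequality}
\begin{equation}\label{eq:tail}
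x\le e\mu_SF_S(x)\qquad\text{for }0\le x\le\mu_S. \tag{T}
\end{equation}
Taking $x=e\mu_Sv$ shows that it implies $Q(v)\le e\mu_Sv$ for $v\le1/e$.

\begin{remark}
Inequality~\eqref{eq:tail} holds if $F_S$ is concave on $[0,\infty)$, as it is
for exponential distributions and for uniform ones on $[0,b]$. Indeed, Jensen's
inequality then gives $F_S(\mu_S)\ge1/2$, so $F_S(x)\ge x/(2\mu_S)$ for
$x\le\mu_S$. In \cite[Lemma~1]{GKL} it is stated for every log-concave $F_S$,
but $F_S(x)=x^2$ on $[0,1]$ violates it for small $x>0$.
\end{remark}

\section{Balanced Sequences}\label{sec:balanced}

\begin{definition}[\cite{GKL}]
For a positive integer $\alpha$, a sequence is \emph{$\alpha$-balanced} if it
has $m$ buyers and $\alpha m$ sellers for some $m\ge1$, and for every $i\le m$
at least $\alpha i$ sellers arrive before the $i$-th buyer.
\end{definition}

\subsection{Profit}

Define
\begin{equation}\label{eq:programme}
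\Pi=\max_{0\le u\le1}\bigl\{\rev(u)-\alpha\,\cost(u/\alpha)\bigr\}.
\end{equation}
The maximum is attained by continuity, and $u=0$ shows that $\Pi\ge0$. This is
the programme of \cite[Theorem~8]{GKL}, divided by $m$ and written in the
variable $u=1-F_B(p)=\alpha F_S(q)$. Their mechanism $A$ fixes a maximizer $u$.
If $u=0$ it never trades, and otherwise it acts as follows:
\begin{itemize}
\item Offer $q=Q(u/\alpha)$ to every seller.
\item Offer $p=P(u)$ to every buyer.
\end{itemize}
Note that $\Pi=u(p-q)$ when $u>0$. The mechanism loses money only on items that
it fails to resell, and there are few of these.

\begin{lemma}\label{lem:unsold}
On every $\alpha$-balanced sequence with $m$ buyers, the final stock of $A$
satisfies $\E[K_n]\le\sqrt{2mu}$.
\end{lemma}

\begin{proof}
Let $\xi_t$ be $1$ if agent $t$ is a seller who accepts, $-1$ if it is a buyer
who accepts (whether or not there is stock), and $0$ otherwise. The $\xi_t$ are
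independent, and $K_t=(K_{t-1}+\xi_t)^+$. Let $d_t=\E[\xi_1+\dots+\xi_t]$. Each
seller adds $u/\alpha$ to this sum and each buyer subtracts $u$, so balance
gives $d_t\ge0$ for all $t$, and $d_n=0$.

Put $Y_t=(K_t-d_t)^+$ and $\eta_t=\xi_t-\E[\xi_t]$. Since $d_t\ge0$,
\[
Y_t=(K_{t-1}+\xi_t-d_t)^+=(K_{t-1}-d_{t-1}+\eta_t)^+\le|Y_{t-1}+\eta_t|.
\]
As $\eta_t$ has mean zero and is independent of $Y_{t-1}$, squaring gives
$\E[Y_t^2]\le\E[Y_{t-1}^2]+\E[\eta_t^2]$. Finally $Y_0=0$ and $Y_n=K_n$, so
\[
\E[K_n]^2\le\E[Y_n^2]\le\sum_{t=1}^n\E[\eta_t^2]\le\sum_{t=1}^n\E[\xi_t^2]
=\alpha m\cdot\frac u\alpha+mu=2mu.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
For regular distributions and every $\alpha$-balanced sequence $\sigma$ with $m$
buyers and length $n=(\alpha+1)m$,
\begin{equation}\label{eq:main}
m\Pi-\mu_B\sqrt{2m}\;\le\;\profit(A,\sigma)\;\le\;\profit(\opt,\sigma)\;\le\;m\Pi.
\end{equation}
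Moreover:
\begin{enumerate}
\item\label{m:zero} If $\Pi=0$, both profits are $0$.
\item\label{m:ratio} If $\Pi>0$, let
$\delta=\frac{\mu_B}{\Pi}\sqrt{2(\alpha+1)/n}$. Whenever $\delta<1$, we have
$\profit(\opt,\sigma)\le\profit(A,\sigma)/(1-\delta)$. Thus $A$ is
$(1+O(n^{-1/2}))$-competitive.
\item\label{m:explicit} If \eqref{eq:tail} holds, then $\Pi>0$ and
$\delta\le4er\sqrt{2(\alpha+1)/n}$, where $r=\max\{2,\mu_S/\mu_B\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
No mechanism sells more than it buys, so $\bar u\le\alpha\bar v$ in
Lemma~\ref{lem:jensen}. Since $\cost$ is increasing, the profit of any mechanism
is at most $m\rev(\bar u)-\alpha m\,\cost(\bar u/\alpha)\le m\Pi$.

If $u=0$ the first inequality of~\eqref{eq:main} is trivial. Otherwise $A$ buys
$mu$ items in expectation and resells all but $K_n$ of them, so
\begin{equation}\label{eq:account}
\profit(A,\sigma)=mu(p-q)-p\,\E[K_n].
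\end{equation}
The first term is $m\Pi$. By Lemma~\ref{lem:unsold} and Property~\ref{p:sqrt} of
Lemma~\ref{lem:regular}, $p\,\E[K_n]\le p\sqrt{2mu}\le\mu_B\sqrt{2m}$. This
proves~\eqref{eq:main}, and with it Part~\ref{m:ratio}.

For Part~\ref{m:zero}, suppose that $\Pi=0$ and $u>0$. Then $P(u)=Q(u/\alpha)$,
so by strict monotonicity $u/2$ has positive value in~\eqref{eq:programme}, a
contradiction. Hence $u=0$ and $A$ never trades.

For Part~\ref{m:explicit}, evaluate~\eqref{eq:programme} at $w=1/(2er)$.
Property~\ref{p:mean} of Lemma~\ref{lem:regular} gives $P(w)\ge\mu_B$, and
\eqref{eq:tail} gives $Q(w/\alpha)\le Q(w)\le e\mu_Sw\le\mu_B/2$. So
$\Pi\ge w\mu_B/2=\mu_B/(4er)$.
\end{proof}

\subsection{Dependence on the Distributions}

The proof of the main theorem is complete. We now show that
Part~\ref{m:explicit} cannot hold for all regular distributions, even with a
worse function of $\alpha$, $r$ and $n$, and even with the additive $O(\mu_S)$
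term that~\cite{GKL} allow. The example also shows that the $\sqrt m$ loss of
$A$ in~\eqref{eq:main} has the right order.

\begin{theorem}\label{th:nonuniform}
Let $\alpha=1$ and $\sigma=S^mB^m$, and let all values be uniform on $[1,1+h]$
with $h=m^{-1/2}$. These distributions are regular, with $r=2$ and $\mu_S\le2$.
For all large $m$, we have $\profit(A,\sigma)\le-\sqrt m/10$ and
$\profit(\opt,\sigma)\ge\sqrt m/25$.
\end{theorem}

\begin{proof}
The objective in~\eqref{eq:programme} is $hu(1-2u)$, so $u=1/4$ and
$m\Pi=\sqrt m/8$. The final stock of $A$ is $(Z-Z')^+$, where $Z,Z'$ are
independent $\mathrm{Bin}(m,1/4)$ variables. By the central limit theorem and
Fatou's lemma, $\liminf\E[K_n]/\sqrt m\ge\sqrt{3/(16\pi)}>0.24$. Since $p\ge1$,
the first claim follows from~\eqref{eq:account}.

Now offer $1+h/8$ to the sellers and $1+h/2$ to the buyers, who accept with
probabilities $1/8$ and $1/2$. By Chebyshev's inequality, stock is left over
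with probability $O(1/m)$, so $\E[K_n]=O(1)$. Counting as in~\eqref{eq:account},
the profit is $\frac m8\cdot\frac{3h}8-O(1)=\frac3{64}\sqrt m-O(1)$.
\end{proof}

\section{General Setting}\label{sec:general}

On arbitrary sequences the adversary may stop before any buyer arrives, so the
intermediary must be allowed a bounded deficit. We call an online mechanism $A$
\emph{$\rho(n)$-competitive with deficit $D$} if, for every $n$ and every
$\sigma$ of length $n$,
\[
\profit(\opt,\sigma)\le\rho(n)\bigl(\profit(A,\sigma)+D\bigr).
\]
In~\cite{GKL} the constant is written outside the bracket, but it is described
and used as a bound on the deficit, which is what this form expresses.

The next proof follows the outline of \cite[Theorem~5]{GKL}. Their estimates on
order statistics are replaced by Lemmas~\ref{lem:regular} and~\ref{lem:jensen},
and their lemma on FIFO matchings is not needed.

\begin{theorem}\label{th:generalupper}
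Assume regularity and~\eqref{eq:tail}, and let $\varepsilon>0$. The following
mechanism is $e^2n^{1/2+\varepsilon}$-competitive with deficit
$D=\frac{\mu_S}{e}\sum_{i\ge1}i^{-1-2\varepsilon}$:
\begin{itemize}
\item Offer $Q(v_i)$ to the $i$-th seller, where $v_i=1/(e\,i^{1/2+\varepsilon})$.
\item Offer $\mu_B$ to every buyer.
\end{itemize}
\end{theorem}

\begin{proof}
The expected spending is at most $\sum_iv_iQ(v_i)\le e\mu_S\sum_iv_i^2=D$. So it
suffices to compare the mechanism's expected income with $\profit(\opt,\sigma)$.

Let $\kappa$ be the largest number of disjoint pairs consisting of a seller and
a later buyer. No mechanism sells more than $\kappa$ items, so we may assume
$\kappa\ge1$. By Lemma~\ref{lem:jensen} and Property~\ref{p:sqrt} of
Lemma~\ref{lem:regular}, every mechanism has expected income at most
$\mu_Bn_B\sqrt{\bar u}\le\mu_B\sqrt{n\kappa}$.

Fix $\kappa$ such pairs. We may assume that they use the first $\kappa$ sellers,
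by replacing the $j$-th paired seller with the $j$-th seller of $\sigma$. Call a
pair \emph{good} if both its members accept. Let $\tau\ge0$ be the last time
with $K_\tau=0$. Every item bought by time $\tau$ is sold by then, and every
accepting buyer after $\tau$ is served. A good pair has its seller no later than
$\tau$ or its buyer after $\tau$, so there are at least as many sales as good
pairs. By Property~\ref{p:mean} of Lemma~\ref{lem:regular}, each pair is good
with probability at least $v_\kappa/e$. The expected income is therefore at
least $\mu_B\kappa v_\kappa/e\ge\mu_B\sqrt\kappa/(e^2n^\varepsilon)$.
\end{proof}

For $k=1$, the lower bound below is \cite[Theorem~6]{GKL}, and the proof is
their convexity argument. For $k=2$ it gives $\Omega(n^{2/3})$. So
\eqref{eq:tail} cannot be dropped from Theorem~\ref{th:generalupper}, even for
regular distributions whose supports contain~$0$.

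\begin{theorem}\label{th:generallower}
Let $k\ge1$, and let $F_S(x)=x^k$ and $F_B(x)=x$ on $[0,1]$. If an online
mechanism is $\rho(n)$-competitive with a constant deficit $D$, then
$\rho(n)=\Omega(n^{k/(k+1)})$ for even $n$.
\end{theorem}

\begin{proof}
On $S^m$ the offline profit is $0$, so the mechanism spends at most $D$ in
expectation. Here $\cost(v)=v^{1+1/k}$, so Lemma~\ref{lem:jensen} gives
$m\bar v^{1+1/k}\le D$. Hence it buys $m\bar v=O(m^{1/(k+1)})$ items in
expectation. Being online, it does the same on $S^mB^m$, where each item sells
for at most $1$. But $S^mB^m$ is $1$-balanced and
$\Pi=\max_u u(1-u-u^{1/k})>0$, so by~\eqref{eq:main} the offline profit on it is
$\Omega(m)$.
\end{proof}

\end{document}
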